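\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\K}{\mathrm{K}}

\title{PBW relations in deformation quantization,\\ without formality or Koszul duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
To every polynomial Poisson bivector $\alpha$, Shoikhet [Sh1] attached
relations $[x_i,x_j]=\hbar\,\Sym(\alpha_{ij})+\mathcal{O}(\hbar^2)$
whose coefficients are Kontsevich integrals, and he proved that they
define a PBW algebra. His proof goes through the formality theorem for
an odd vector space, the cobar resolution of the symmetric algebra, and
a spectral sequence. We prove his theorem, for the same relations,
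without any of these. We write the relations by a single formula with no
graphs in it. The Stokes formula, used as in Kontsevich's work, shows
that they satisfy the Jacobi identity modulo $\hbar$ times the ideal
they generate. The PBW property then follows by sorting the letters of a
word. Beyond calculus on manifolds, the proof quotes only the
compactification of configuration spaces.
\end{abstract}

\section{The construction of the relations}

\subsection{}
We begin with the configuration spaces of [K97]. Let $H$ be the upper
half-plane. For $2n+m\ge2$, let $C_{n,m}$ be the space of distinct
points $z_1,\dots,z_n\in H$ and real points $t_1<\dots<t_m$, modulo the
maps $w\mapsto t+\epsilon w$ with $t\in\R$, $\epsilon>0$. Its dimension
is $2n+m-2$. If $c$ runs through a slice for this action, we choose the
orientation $o$ of $C_{n,m}$ so that $(t,\epsilon,c)\mapsto t+\epsilon c$
takes $dt\,d\epsilon\,o$ to the standard orientation of $H^n\times\R^m$
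(compare [AMM]). For $s\ge2$, let $D_s$ be the space of $s$ distinct
labelled points of $\C$ modulo translations and positive dilations. Its
dimension is $2s-3$. For each marked point $w\ne z_a$, real or not,
there is a closed 1-form on $C_{n,m}$,
$$
\omega(z_a,w)=\frac1{2\pi}\,d\arg\frac{w-z_a}{w-\bar z_a}.
$$

We use the following fact from [K97, Sections 5.1, 5.2, 6.2]. The space
$C_{n,m}$ is the interior of a compact manifold with corners
$\overline C_{n,m}$, the forms $\omega$ extend smoothly to it, and its
faces of codimension one are of two types.
\begin{itemize}
\item[(a)] Some $s\ge2$ of the points $z_a$ merge at a point $z\in H$.
The face is $D_s\times C_{n-s+1,m}$.
\item[(b)] Some $n'\ge0$ of the points $z_a$, together with
$t_{p+1},\dots,t_{p+m'}$, where $m'\ge0$, merge at a real point $t$.
There remain $p$ real points to the left of $t$ and $q=m-p-m'$ to the
right. The face is $C_{n-n',\,p+1+q}\times C_{n',m'}$, and it occurs
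whenever both factors are defined.
\end{itemize}
Call the merging points \emph{inner} and the others \emph{outer}. The
formula for $\omega$ gives its restriction to a face. For two inner
points we get $\frac1{2\pi}d\arg(w-z_a)$ on $D_s$ in case (a), and
$\omega(z_a,w)$ on $C_{n',m'}$ in case (b). In all other forms an inner
point is replaced by $z$, respectively $t$. In particular, in case (b)
we have $\omega(z_a,w)=0$ when $z_a$ is inner and $w$ is outer, because
$t=\bar t$.

\subsection{The explicit formula}
Let $V$ be a complex vector space with basis $x_1,\dots,x_N$, and let
$T=T(V)$ be its tensor algebra. Repeated coordinate indices are summed.
A polynomial Poisson bivector $\alpha$ on $V^*$ is a skew matrix of
polynomials $\alpha_{ij}\in S(V)$ such that
\begin{equation}\label{poisson}
\alpha_{ij}\,\partial^i\alpha_{kl}+\alpha_{ik}\,\partial^i\alpha_{lj}
+\alpha_{il}\,\partial^i\alpha_{jk}=0,\qquad
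\partial^i=\partial/\partial x_i .
\end{equation}

Take variables $\xi^1,\dots,\xi^N$ which anticommute with each other and
with 1-forms. Elements of $T$ commute with the $\xi^i$ and with forms.
Attach to each point $z_a$ a variable $y_a\in V^*$, and let
$\partial_a^i$ be the derivative $\partial^i$ in this variable. For a
marked point $w$ put
$$
\eta^i(w)=\xi^i+\sum_{a:\ z_a\ne w}\omega(z_a,w)\,\partial_a^i,
\qquad X(w)=x_i\,\eta^i(w).
$$
All the $\eta^i(w)$ anticommute. For a polynomial $P$ in them, with
coefficients in $T[[\hbar]]$, put
$$
\langle P\rangle_n=2^{-n}\Bigl(P\prod_{a=1}^n
\eta^{i_a}(z_a)\,\eta^{j_a}(z_a)\Bigr)\,
\alpha_{i_1j_1}(y_1)\cdots\alpha_{i_nj_n}(y_n)\Big|_{y_1=\dots=y_n=0}.
$$
This is a closed form with coefficients in $T[[\hbar]]\otimes\Lambda[\xi]$.
To integrate it over a manifold, we move the $\xi^i$ to the left and
integrate the component of the appropriate degree. Each $\omega$ comes
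with a derivative, so the components of degree greater than
$n\max\deg\alpha_{ij}$ vanish. Hence, for a fixed $n$, all the sums over
$m$ below are finite.

Define elements $r_{ij}=-r_{ji}$ of $T[[\hbar]]$ by
\begin{equation}\label{W}
W(\xi)=\frac12\,r_{ij}\,\xi^i\xi^j=
\sum_{n,m}\frac{(-\hbar)^n}{n!}\int_{C_{n,m}}F_{n,m},
\qquad F_{n,m}=\bigl\langle X(t_1)\cdots X(t_m)\bigr\rangle_n .
\end{equation}
The sum is quadratic in $\xi$ because $F_{n,m}$ has $2n+m$ factors
$\eta$, and $\dim C_{n,m}=2n+m-2$.

For $n=0$ only the point $C_{0,2}$ contributes, and it gives
$x_ix_j\xi^i\xi^j$. For $n=1$ fix $z_1=\sqrt{-1}$. Then
$\omega(z_1,t)=dt/\pi(1+t^2)$ has total mass $1$, so
$\omega(z_1,t_1)\cdots\omega(z_1,t_m)$ has integral $1/m!$. By Taylor's
formula,
\begin{equation}\label{first}
r_{ij}=[x_i,x_j]-\hbar\,\Sym(\alpha_{ij})+\mathcal{O}(\hbar^2),
\end{equation}
where $\Sym\colon S(V)\to T$ is the symmetrization.

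\subsection{}
Let us check that $r_{ij}=0$ are the relations of [Sh1, Sections 2.3,
2.6, 2.7]. There one reads $\frac12\alpha_{ij}\xi^i\xi^j$ as a
polyvector field $\K(\alpha)$ in the odd variables $\xi$, with $x_k$
standing for $\partial/\partial\xi^k$. One then forms the cochain
$\sum_{n\ge1}\frac{\hbar^n}{n!}U_n(\K(\alpha),\dots,\K(\alpha))$ of the
algebra $B=\Lambda[\xi]$, where the $U_n$ are Kontsevich's sums over
graphs (see [CF2] for odd variables). Add to this cochain the product of
$B$, and call the components of the sum
$b_m\colon B^{\otimes m}\to B[[\hbar]]$. The differential $d+d_\hbar$ of
[Sh1] is the transpose of $\sum b_m$. So the relations
$[x_i,x_j]=d_\hbar(\xi_i\wedge\xi_j)$ of that paper say that the
coefficients of the $\xi^i\xi^j$ in
\begin{equation}\label{b}
\sum_{m\ge0}x_{k_1}\cdots x_{k_m}\,b_m(\xi^{k_1},\dots,\xi^{k_m})
\end{equation}
vanish.

In the graphs which compute (\ref{b}), the vertex $z_a$ carries
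$\frac12\alpha_{ij}(y_a)\xi^i\xi^j$ and each real vertex carries
$x_k\xi^k$. Give each vertex $w$ its own copy $\xi_w$ of the odd
variables. An edge from $z_a$ to $w$, taken together with its 1-form,
acts as $E_{a,w}=\omega(z_a,w)\,\partial_a^i\,\partial/\partial\xi_w^i$.
At the end one sets $y_a=0$, $\xi_w=\xi$, and integrates over $C_{n,m}$.
The operators $E_{a,w}$ commute and have square zero. So the sum over
all sets of edges is $\prod(1+E_{a,w})=\exp\sum E_{a,w}$, and its effect
is to substitute $\eta(w)$ for $\xi_w$. This is formula (\ref{W}). The
sign of $\hbar$ is a convention, which we have fixed so that
(\ref{first}) agrees with [Sh1].

\section{Application to the PBW property}

\subsection{A lemma on sorting}
In this subsection $r_{ij}=-r_{ji}$ are arbitrary elements of
$T[[\hbar]]$ with $r_{ij}\equiv[x_i,x_j]$ modulo $\hbar$. Let $I$ be the
two-sided ideal consisting of all series $\sum_{k\ge0}\hbar^kc_k$, where
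each $c_k$ is a finite sum of elements $u\,r_{ij}\,v$ with $u,v\in T$.
Put $A=T[[\hbar]]/I$, so that $A/\hbar A=S(V)$. One calls $A$ a
\emph{PBW algebra} if the natural surjection of graded algebras
$$
S(V)[\hbar]\to\mathrm{gr}A=\bigoplus_{k\ge0}\hbar^kA/\hbar^{k+1}A
$$
is an isomorphism. The ideal generated algebraically by the $r_{ij}$
agrees with $I$ modulo every power of $\hbar$, so it leads to the same
$\mathrm{gr}A$.

\begin{lemma}
The algebra $A$ is a PBW algebra provided that, for all $i,j,k$,
\begin{equation}\label{jacobi}
[x_i,r_{jk}]+[x_j,r_{ki}]+[x_k,r_{ij}]\in\hbar I .
\end{equation}
\end{lemma}

\begin{proof}
The $T$-bimodule $M=I/\hbar I$ is spanned by the classes of
$u\,r_{ij}\,v$, where $u,v$ are words. Setting $\hbar=0$ gives a map
$\pi\colon M\to T$ with $\pi(u\,r_{ij}\,v)=u[x_i,x_j]v$. We construct a
left inverse of $\pi$, that is, a linear map $\sigma\colon T\to M$ with
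\begin{equation}\label{sigma}
\sigma(u\,x_ix_j\,v)=\sigma(u\,x_jx_i\,v)+u\,r_{ij}\,v .
\end{equation}
By skew-symmetry it is enough to have (\ref{sigma}) for $i>j$. We call
such a pair of adjacent letters a \emph{descent}.

Put $\sigma=0$ on words without descents. On any other word, choose a
descent and define $\sigma$ by (\ref{sigma}), using induction on the
number of inversions. We must check that two descents give the same
value, and we may assume (\ref{sigma}) for all descents of words with
fewer inversions.

If the descents are disjoint, the word is $u\,x_ix_j\,w\,x_kx_l\,v$.
Interchange both pairs, in one order or in the other. The two values
differ by
$$
u\bigl(r_{ij}\,w\,[x_k,x_l]-[x_i,x_j]\,w\,r_{kl}\bigr)v .
$$
This is zero in $M$, since both terms in the parentheses are congruent
to $r_{ij}\,w\,r_{kl}$ modulo $\hbar I$.

If the descents overlap, the word is $u\,x_ix_jx_k\,v$ with $i>j>k$.
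Sort the three letters along $ijk,ikj,kij,kji$ or along
$ijk,jik,jki,kji$. The two values differ by
$$
u\bigl(x_ir_{jk}+r_{ik}x_j+x_kr_{ij}\bigr)v
-u\bigl(r_{ij}x_k+x_jr_{ik}+r_{jk}x_i\bigr)v ,
$$
which is zero in $M$ by (\ref{jacobi}).

Thus $\pi$ is injective, that is, $I\cap\hbar T[[\hbar]]=\hbar I$. So
multiplication by $\hbar$ is injective on $A$, and $\hbar^k$ maps
$A/\hbar A=S(V)$ isomorphically onto $\hbar^kA/\hbar^{k+1}A$.
\end{proof}

\begin{example}
Let $r_{ij}=[x_i,x_j]-\hbar c_{ij}^lx_l$, where $c_{ij}^l$ are the
structure constants of a Lie algebra. The left side of (\ref{jacobi})
equals $-\hbar(c_{jk}^lr_{il}+c_{ki}^lr_{jl}+c_{ij}^lr_{kl})$, and we
obtain the $\hbar$-adic form of the classical PBW theorem.
\end{example}

\begin{remark}
The proof is the straightening argument of Birkhoff and Witt, carried
out in a bimodule as in Higgins [Hi]; see also Bergman's diamond lemma
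[Be]. Criteria of this kind for formal deformations appear in [PV] and
[BW]. Shoikhet [Sh3] obtains one from the cobar resolution.
\end{remark}

\subsection{A vanishing lemma}
The next statement is Kontsevich's [K97, Section 6.6]. The proof follows
Khovanskii [Kh], and it is short here because the functions are linear.

\begin{lemma}
Let $s\ge3$ and $\nu=s-2$, and let each of $f_0,\dots,f_{2\nu}$ be a
difference $z_a-z_b$ with $a\ne b$. Then
$\int_{D_s}d\arg f_0\cdots d\arg f_{2\nu}=0$.
\end{lemma}

\begin{proof}
The integral converges absolutely, since $D_s$ is a face of
$\overline C_{s,0}$. We have $D_s=S^1\times Y$, where $\arg f_0$ is the
coordinate on $S^1$, and $Y=\{f_0=1\}$ is the complement of finitely
many hyperplanes in $\C^\nu$. The ratios $g_e=f_e/f_0$ are affine
functions on $\C^\nu$. We must show that $\int_Y\beta=0$, where
$$
\beta=d\arg g_1\cdots d\arg g_{2\nu}=d\log|g_1|\cdots d\log|g_{2\nu}| .
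$$
The two products are equal because $d\arg g(v)=d\log|g|(-\sqrt{-1}\,v)$
for holomorphic $g$, and multiplication by $-\sqrt{-1}$ has real
determinant $1$.

If all the $g_e$ are constant in some common direction, then $\beta=0$.
Otherwise the smooth map
$L=(|g_1|^2,\dots,|g_{2\nu}|^2)\colon\C^\nu\to\R^{2\nu}$ is proper. It
is not surjective, so its degree is zero. Let $\chi$ be a smooth
function with compact support in $(0,\infty)^{2\nu}$. Pulling back the
form $\chi\prod_e du_e/2u_e$, we get $\int_Y(\chi\circ L)\,\beta=0$. Now
let $\chi\ge0$ increase to $1$, and use dominated convergence.
\end{proof}

\subsection{The Jacobi identity}
We now apply the Stokes formula in the manner of [K97, Section 6.4].

\begin{lemma}
The elements $r_{ij}$ defined by (\ref{W}) satisfy (\ref{jacobi}).
\end{lemma}

\begin{proof}
The form $F_{n,m}$ is closed, so its integrals over the faces of
$\overline C_{n,m}$ add up to zero.

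\emph{Faces of type (a) contribute nothing.} For $s\ge3$ this follows
from Lemma 2.2, by integrating over $D_s$ first. Let $s=2$, and let the
inner points be $z_1,z_2$. On the face,
$\omega(z_1,z_2)=\omega(z_2,z_1)$ is a form $\theta$ on the circle
$D_2$, and
$$
\eta^i(z_1)=\zeta^i+\theta\,\partial_2^i,\qquad
\eta^i(z_2)=\zeta^i+\theta\,\partial_1^i,\qquad
\zeta^i=\xi^i+\sum_{a>2}\omega(z_a,z)\,\partial_a^i .
$$
Only the terms containing $\theta$ contribute. In
$\frac14\eta^i(z_1)\eta^j(z_1)\eta^k(z_2)\eta^l(z_2)\,
\alpha_{ij}(y_1)\alpha_{kl}(y_2)$ these terms are
$$
\tfrac12\,\theta\,\zeta^j\zeta^k\zeta^l
\bigl(\alpha_{ij}(y_1)\,\partial^i\alpha_{kl}(y_2)
+\alpha_{ij}(y_2)\,\partial^i\alpha_{kl}(y_1)\bigr).
$$
By (\ref{poisson}) this expression vanishes on the diagonal $y_1=y_2$.
The remaining factors $\eta$ contain $\partial_1^i$ and $\partial_2^i$
only through the sums $\partial_1^i+\partial_2^i$, which are tangent to
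the diagonal. So we get zero at $y_1=y_2=0$.

\emph{A face of type (b) inserts a term of $W$.} On such a face the
factors $\eta$ at the outer points are those of the configuration formed
by the outer points and $t$. At an inner point $w$ we have
$$
\eta^i(w)=\eta^i(t)+\sum_{z_a\ \mathrm{inner},\ z_a\ne w}
\omega(z_a,w)\,\partial_a^i .
$$
So the inner points together produce the form $F_{n',m'}$, with
$\eta(t)$ in place of $\xi$.

There are two signs to compute. Let $o''$ and $o'$ be the orientations
of the outer and inner factors. Near the face the inner points are
$t+\epsilon c'$ with $c'\in C_{n',m'}$. Omitting the area forms of the
outer $z_a$, the standard orientation of $H^n\times\R^m$ is
$$
dt_1\cdots dt_p\,(dt\,d\epsilon\,o')\,dt_{m-q+1}\cdots dt_m .
$$
Move $d\epsilon$ to the left end, and move $o'$, which has the parity of
$m'$, to the right end. The group has even dimension and the outward
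normal is $-\partial/\partial\epsilon$, so the face is oriented by
$(-1)^{p+m'q}\,o''o'$. In the integrand, we move the form of top degree
on $C_{n',m'}$ to the right end. It passes the $q$ odd factors
$X(t_{m-q+1}),\dots,X(t_m)$, which gives $(-1)^{m'q}$. The total sign is
$(-1)^p$.

Multiply the Stokes identity for $\overline C_{n,m}$ by $(-\hbar)^n/n!$
and sum over $n,m$. The $\binom n{n'}$ choices of the inner $z_a$
contribute equally, so the inner integrals add up to $W(\eta(t))$. With
$n,m$ now referring to the outer factor, we obtain
$$
\sum_{n,m}\frac{(-\hbar)^n}{n!}\sum_{p=0}^{m-1}(-1)^p\int_{C_{n,m}}
\bigl\langle X(t_1)\cdots X(t_p)\,W(\eta(t_{p+1}))\,
X(t_{p+2})\cdots X(t_m)\bigr\rangle_n=0 .
$$
The coefficients of each integral are linear combinations of elements
$u\,r_{ij}\,v$. So the sum of the terms with $n\ge1$ has coefficients in
$\hbar I$, whatever the values of the integrals are. For $n=0$ there are
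no 1-forms, and only the point $C_{0,2}$ contributes. It gives
$$
W(\xi)\,x_i\xi^i-x_i\xi^i\,W(\xi)=-\tfrac12\,[x_i,r_{jk}]\,\xi^i\xi^j\xi^k .
$$
Comparing the coefficients of $\xi^i\xi^j\xi^k$ gives (\ref{jacobi}).
\end{proof}

\subsection{}
Formula (\ref{first}) and Lemmas 2.1 and 2.3 together prove the theorem
of [Sh1, Section 2.6].

\begin{theorem*}
Let $\alpha$ be any polynomial Poisson bivector on $V^*$. The relations
$r_{ij}=0$ given by (\ref{W}) have the form
$[x_i,x_j]=\hbar\,\Sym(\alpha_{ij})+\mathcal{O}(\hbar^2)$, and the
quotient $A_\alpha$ of $T(V)[[\hbar]]$ by these relations is a PBW
algebra. \qed
\end{theorem*}

Let us compare this with the earlier proofs. Those of [Sh1] and [Sh2]
start from the formality theorem in odd variables. They transfer its
output from Hochschild cochains to derivations of the cobar complex
modulo inner derivations. They then use the exactness of that complex,
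together with a spectral sequence in [Sh1] and long exact sequences in
[Sh2]. Calaque, Felder and Rossi [CFR] prove more, namely that
$A_\alpha$ is isomorphic to Kontsevich's star-algebra, and they use the
formality theorem with two branes. One can also extract PBW relations
from a star-product [Sh2, Introduction], but this does not by itself say
anything about the relations (\ref{W}).

The Stokes argument and the vanishing lemma are already present in all of
these proofs, inside the formality theorem. Here they are needed for one
identity only. The substitution $\xi\mapsto\eta(w)$, which is in the
spirit of the superfields of [CF1], takes care of the graphs and their
signs. After that, sorting replaces all of the homological algebra.

\subsection{Other formality morphisms}
The construction of [Sh1] can also be run with another propagator or
other sign conventions. More generally, one can take as given any
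$L_\infty$ morphism $(U_n)$ from polyvector fields to polydifferential
operators on $B$, with $U_1$ the Hochschild--Kostant--Rosenberg map. The
Theorem holds for each such choice, and Lemma 2.1 alone proves it.

Indeed, define $W=\frac12r_{ij}\xi^i\xi^j$ by (\ref{b}). Formula
(\ref{first}) is unchanged, since it involves only $U_1$. Put
$X=x_k\xi^k$, and extend the $b_m$ to arguments with coefficients in
$T[[\hbar]]$ by multiplying the coefficients in their order. An
$L_\infty$ morphism preserves the Maurer--Cartan equation, so
$\sum b_m$ satisfies it. Evaluated on the arguments $X,\dots,X$, which
have degree zero in $B[1]$, this equation reads
$$
\sum_{p,q\ge0}b_{p+1+q}(\underbrace{X,\dots,X}_p,W,
\underbrace{X,\dots,X}_q)=0 .
$$
The undeformed product of $B$ contributes $XW-WX$. Each positive power
of $\hbar$ occurs in only finitely many $b_m$, so the rest of the sum has
coefficients in $\hbar I$. This is (\ref{jacobi}).

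\begin{remark}
It is also shown in [Sh1] that the cobar complex with the differential
$D=d+d_\hbar$ is a free resolution of $A_\alpha$. We did not need this,
but it is easy to recover. The equality $H^0=A_\alpha$ is the definition
of $A_\alpha$. The differential $d$ is exact in negative degrees [Pr],
so a $D$-cycle of negative degree has the form $Dc+\hbar c'$, where $c'$
is again a $D$-cycle. Iterating, we see that it is a boundary.
\end{remark}

\end{document}
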